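\documentclass[final,3p,times,fleqn]{elsarticle}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\irm}{\mathrm{i}}
\newcommand{\N}{{\mathcal N}}

\journal{arXiv.org}

\begin{document}

\begin{frontmatter}

\title{Regular pulsons and multi-pulson complexes in the nonlinear integrable ternary lattice system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrable lattice system of two complex-valued Toda-like subsystems and one intermediate subsystem is known to support a modulated pulson whose amplitude becomes infinite periodically in time. The same system on the same vacuum is shown to support bounded, exponentially localized pulsons that excite all three subsystems. It is proved that no number of iterations of the earlier two-fold Darboux--B\"acklund transformation can generate such a solution from the vacuum. A binary dressing of arbitrary order is applied instead. It yields an explicit family with two independent frequencies $a<b$, which contains the singular pulson as the limiting case $ab=1$. A necessary and sufficient regularity criterion is established for this family: bounded localized members exist precisely when $a<\sqrt2<b$, $ab>1$ and the ratio $b/a$ is rational. Any number of well separated regular pulsons with distinct spectral data are proved to combine into an exact bounded solution, which in general is quasi-periodic in time.
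\end{abstract}

\end{frontmatter}

\section{Introduction}

The exponential chain of Toda \cite{toda}, whose integrability was established by Manakov \cite{manakov} and Flaschka \cite{flaschka}, is the standard example of a lattice carrying exact travelling solitons. Standing localized oscillations, called breathers or pulsons, are equally important in lattice dynamics \cite{flach}, but in Toda-type models they are much harder to obtain. They call for complex spectral data, and in the real Toda chain with indefinite couplings such data lead to a blow-up in finite time \cite{kodama}. It is natural to ask whether additional on-site degrees of freedom can prevent the blow-up.

A suitable model was introduced by Vakhnenko \cite{v2003} through an auxiliary linear problem of third order. In matrix notation his prototype system reads
\begin{gather}
\dot P(n)=F(n)G(n-1)-F(n+1)G(n) \label{sysP}\\
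\dot F(n)=P(n)F(n),\qquad \dot G(n)=-G(n)P(n), \label{sysFG}
\end{gather}
where
\begin{equation}
P=\begin{pmatrix}p_{11}&p_{13}\\ p_{31}&p_{33}\end{pmatrix},\qquad
F=\begin{pmatrix}F_{12}\\ F_{32}\end{pmatrix},\qquad
G=\begin{pmatrix}G_{21}&G_{23}\end{pmatrix}.
\end{equation}
The site number $n$ runs over all integers and the overdot denotes differentiation in time $\tau$. In the paper \cite{v2020} he reduced these equations to a ternary system for the fields $q_+(n)$, $s(n)$, $q_-(n)$, developed a two-fold Darboux--B\"acklund transformation, and found a modulated pulson involving all three fields. Closely related treatments are given in \cite{v2020b,v2021}. However, even at the best choice of its position this pulson becomes infinite at several sites periodically in time. We know of no bounded pulson reported for the ternary system.

In the present paper we remove the singularities without changing either the system or its vacuum. First we show that they are unavoidable in the scheme of \cite{v2020}, because that scheme never lets the row $G(n)$ change its direction. Then we construct a two-frequency solution in which both $F(n)$ and $G(n)$ change direction, and we determine exactly when it is bounded and localized. The answer is arithmetic: the two frequencies must be commensurate. Finally, we prove the existence of bounded complexes of arbitrarily many pulsons.

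Three of our tools are borrowed. The binary dressing is a standard construction \cite{matveev}. We use it in Sakhnovich's form \cite{sakhnovich}, and its versions for non-Abelian Toda lattices are found in \cite{sakhnovich2,linimmo}. The idea of confining the zeros of a denominator between two lattice sites was used for the single-frequency breathers of the defocusing Ablowitz--Ladik equation in \cite{boadi,coppini}. In our problem the choice of position is not sufficient, and the commensurability is essential. The exclusion of breathers by sign-definite averaged currents is in the spirit of the virial arguments for KdV-type equations \cite{munoz}.

We begin by recalling the ternary system and putting it into a real form.

\section{Natural constraints and the real form of the ternary system}

The system (\ref{sysP}), (\ref{sysFG}) is equivalent \cite{v2003,v2020} to the zero-curvature equation
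\begin{equation}\label{zc}
\dot L(n|\lambda)=A(n+1|\lambda)L(n|\lambda)-L(n|\lambda)A(n|\lambda)
\end{equation}
with
\begin{equation}\label{LA}
L(n|\lambda)=\begin{pmatrix}p_{11}(n)+\lambda&F_{12}(n)&p_{13}(n)\\ G_{21}(n)&0&G_{23}(n)\\ p_{31}(n)&F_{32}(n)&p_{33}(n)+\lambda\end{pmatrix},\qquad
A(n|\lambda)=\begin{pmatrix}0&-F_{12}(n)&0\\ -G_{21}(n-1)&\lambda&-G_{23}(n-1)\\ 0&-F_{32}(n)&0\end{pmatrix}.
\end{equation}
Since $\det L=-\lambda GF-G(\Sp P-P)F$, the two natural constraints of \cite{v2020} amount to the single identity $\det L(n|\lambda)=\lambda$, that is, to
\begin{equation}\label{constr}
G(n)F(n)=-1,\qquad \Sp P(n)+G(n)P(n)F(n)=0 .
\end{equation}
Thus $\Pi=I+FG$ is a projector of rank one and $\Pi P\Pi=\Sp(\Pi P)\,\Pi=0$. Together with (\ref{sysFG}) this gives
\begin{equation}\label{Pform}
P=F\dot G-\dot FG-(G\dot F)\,FG ,
\end{equation}
so that a solution is specified by $F$ and $G$ alone.

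The ternary system arises from the parametrization
\begin{equation}\label{param}
F_{12}=F_{32}^*=\exp(q_-)\sqrt{(1+\irm s)/2},\qquad
G_{21}=G_{23}^*=-\exp(-q_-)\sqrt{(1+\irm s)/2}
\end{equation}
with $q_+=q_-^*$ and real $s$. According to Section 9 of \cite{v2020}, it converts the constrained prototype system into the Lagrange equations for
\begin{equation}
{\mathcal L}=\sum_n\left\{\frac{1-\irm s}{4}\,\dot q_+^2+\frac{1+\irm s}{4}\,\dot q_-^2+\frac{1+s^2}{8}(\dot q_+-\dot q_-)^2+\frac{\dot s^2}{4(1+s^2)}-w+1\right\},
\end{equation}
where all quantities are taken at the site $n$ and
\begin{equation}
w(n)=-G(n-1)F(n).
\end{equation}
Hence $w(n)-1$ is the density of potential energy.

Both the equations and the constraints are invariant under $F\to TF$, $G\to GT^{-1}$, $P\to TPT^{-1}$ with a constant invertible matrix $T$. We use this freedom to pass to the components defined by
\begin{equation}
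\sqrt2\,F_{12}=F_\parallel+\irm F_\perp,\quad \sqrt2\,F_{32}=F_\parallel-\irm F_\perp,\quad
\sqrt2\,G_{21}=G_\parallel-\irm G_\perp,\quad \sqrt2\,G_{23}=G_\parallel+\irm G_\perp .
\end{equation}
From now on $F=(F_\parallel,F_\perp)^{\mathrm T}$, $G=(G_\parallel,G_\perp)$, and $P$, $L$, $A$ are written in the same frame. The solutions of the ternary system are then the real solutions of (\ref{sysP}), (\ref{sysFG}), (\ref{constr}), and the physical fields are restored by
\begin{equation}\label{fields}
s=F_\parallel G_\perp-F_\perp G_\parallel,\qquad
q_\mp=\ln(F_\parallel\pm\irm F_\perp)-\tfrac12\ln(1\pm\irm s).
\end{equation}
The logarithms are never singular, because $GF=-1$ excludes $F=0$. The quantity $\mathrm{Im}\,q_\pm$ is an angle defined modulo $2\pi$.

By a \emph{vacuum} we mean a solution with $P=0$ and with $F$, $G$ independent of $n$ and $\tau$. By a \emph{regular pulson} we mean a real solution, other than a vacuum, with two properties.

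(1) At each site $F$, $G$, $P$ exist for all real $\tau$ and are almost periodic in Bohr's sense. This covers periodic and quasi-periodic motion.

(2) As $n\to-\infty$ and as $n\to+\infty$ the solution tends to a vacuum uniformly in $\tau$. The two limiting vacua may differ.

For a regular pulson the quantities $s$, $\mathrm{Re}\,q_\pm$, $\dot s$, $\dot q_\pm$ and $w$ are bounded on the whole lattice for all time.

\section{Absence of regular pulsons among the solutions of fixed polarization}

We say that a solution has \emph{fixed polarization} if $G(n)$ is parallel to one constant row for all $n$ and $\tau$.

The two-fold transformation of \cite{v2020} preserves this property. Indeed, formulas (5.10), (5.15) and (5.23)--(5.28) of that paper connect the crop row ${}^cG$ with the seed fields ${}^sG$, ${}^sP$ by a relation of the form
\begin{equation}
{}^cG(n)K={}^sG(n)\,[{}^sP(n)]^2+c_1\,{}^sG(n)\,{}^sP(n)+c_2\,{}^sG(n)+c_3\,{}^sG(n-1).
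\end{equation}
Here $K$ is a constant invertible matrix and $c_1$, $c_2$, $c_3$ are scalar functions. If ${}^sG$ is parallel to a constant row $e$, then the equation ${}^sG\,{}^sP=-{}^s\dot G$ makes $e$ a left eigenvector of ${}^sP$. Therefore ${}^cG$ is parallel to $eK^{-1}$. Thus every solution obtained from a vacuum by iterating that transformation has fixed polarization.

Suppose that a regular pulson has fixed polarization. After a real change of frame $G_\perp\equiv0$. Then $G_\parallel=-1/F_\parallel$, the upper right element of $P$ vanishes, and the quantities $p(n)=\dot F_\parallel(n)/F_\parallel(n)$ and $w(n)=F_\parallel(n)/F_\parallel(n-1)$ obey the Toda equations
\begin{equation}\label{toda}
\dot p(n)=w(n+1)-w(n),\qquad \dot w(n)=w(n)[p(n)-p(n-1)] .
\end{equation}
With $J(n)=w^2(n)+w(n)p(n)p(n-1)$ direct differentiation gives
\begin{gather}
\frac{d}{d\tau}\left\{p^3(n)/3+p(n)[w(n)+w(n+1)]\right\}=J(n+1)-J(n) \label{cons}\\
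4J(n)+\ddot w(n)=w(n)[p(n)+p(n-1)]^2+w(n)[w(n+1)+2w(n)+w(n-1)]. \label{virial}
\end{gather}

Let $\langle\,\cdot\,\rangle$ denote the time average. The derivative of a bounded function has zero average. Hence (\ref{toda}) and (\ref{cons}) show that $\langle w(n)\rangle$ and $\langle J(n)\rangle$ do not depend on $n$, and by property (2) both equal $1$. Since $w(n)$ never vanishes, it must be positive. Putting $u(n)=w(n)-1$ and averaging (\ref{virial}), we obtain
\begin{equation}
\langle u(n)[u(n+1)+2u(n)+u(n-1)]\rangle\le0 .
\end{equation}
Summation over $-m\le n\le m$ yields
\begin{equation}
\sum_{n=-m}^{m-1}\langle[u(n)+u(n+1)]^2\rangle\le-\langle u(m)[u(m)+u(m+1)]\rangle-\langle u(-m)[u(-m)+u(-m-1)]\rangle ,
\end{equation}
and the right-hand side tends to zero as $m\to\infty$. An almost periodic function with zero mean square vanishes identically. Thus $u(n+1)=-u(n)$, and property (2) forces $u\equiv0$. Consequently $F_\parallel$ is independent of $n$ and equals its constant limiting value.

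Now $G$ is constant and $P=-\dot FG$ by (\ref{Pform}), so that (\ref{sysP}) becomes
\begin{equation}\label{lin}
\ddot F_\perp(n)=F_\perp(n+1)-F_\perp(n).
\end{equation}
The Fourier coefficients $\hat F(n|\omega)=\langle F_\perp(n)\exp(-\irm\omega\tau)\rangle$ therefore satisfy $\hat F(n+1|\omega)=(1-\omega^2)\hat F(n|\omega)$. For $\omega\ne0$ they tend to zero at both ends of the lattice and so vanish identically. For $\omega=0$ they do not depend on $n$. The solution is thus a vacuum, contrary to our assumption.

We conclude that \emph{no regular pulson has fixed polarization. In particular, no number of iterations of the transformation of \cite{v2020} generates a regular pulson from a vacuum.}

\section{Fundamentals of the binary Darboux--B\"acklund dressing technique}

To release the polarization we use solutions of the auxiliary linear problem together with solutions of its adjoint. The construction is of the known type \cite{matveev,sakhnovich}. We give its short verification because the special form (\ref{LA}) and the constraints (\ref{constr}) must be shown to survive.

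Write $L=L(n|0)+\lambda E$ and $A=A(n|0)+\lambda E'$, where $E=\mathrm{diag}(1,0,1)$ and $E'=I-E$. Choose $\N\times\N$ matrices $\Lambda=\mathrm{diag}(\lambda_k)$ and $M=\mathrm{diag}(\mu_j)$ with $\lambda_k\ne\mu_j$ for all $j$, $k$. For a given seed solution let the columns $Y_k$ and the rows $Z_j$ satisfy
\begin{gather}
Y_k(n+1)=L(n|\lambda_k)Y_k(n),\qquad \dot Y_k(n)=A(n|\lambda_k)Y_k(n) \label{Yeq}\\
Z_j(n)=Z_j(n+1)L(n|\mu_j),\qquad \dot Z_j(n)=-Z_j(n)A(n|\mu_j). \label{Zeq}
\end{gather}
They form a $3\times\N$ matrix $Y$ and an $\N\times3$ matrix $Z$. The matrix $\Omega$ with elements $\Omega_{jk}=Z_jY_k/(\lambda_k-\mu_j)$ then obeys
\begin{equation}\label{Om}
\Omega\Lambda-M\Omega=ZY,\qquad \Omega(n+1)-\Omega(n)=Z(n+1)EY(n),\qquad \dot\Omega=ZE'Y .
\end{equation}
Wherever $\det\Omega\neq0$, we put $W=Y\Omega^{-1}$, $Q=WZ$ and
\begin{equation}
\tilde L(n|\lambda)=L(n|\lambda)+EQ(n)-Q(n+1)E,\qquad
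\tilde A(n|\lambda)=A(n|\lambda)+E'Q(n)-Q(n)E' .
\end{equation}
Both matrices retain the form (\ref{LA}) with the crop fields
\begin{gather}
\tilde F(n)=F(n)+\bigl(Q_{12}(n),\,Q_{32}(n)\bigr)^{\mathrm T},\qquad
\tilde G(n-1)=G(n-1)-\bigl(Q_{21}(n),\,Q_{23}(n)\bigr) \label{cropFG}\\
\tilde p_{jk}(n)=p_{jk}(n)+Q_{jk}(n)-Q_{jk}(n+1)\qquad (j,k=1,3). \label{cropP}
\end{gather}

Using (\ref{Yeq}) and (\ref{Om}) we find
\begin{align}
[\tilde L(n|0)W(n)+EW(n)M]\,\Omega(n)&=L(n|0)Y(n)+EY(n)\Lambda-Q(n+1)EY(n)\nonumber\\
&=Y(n+1)-W(n+1)[\Omega(n+1)-\Omega(n)]=W(n+1)\Omega(n)\\
[\tilde A(n|0)W+E'WM]\,\Omega&=A(n|0)Y+E'Y\Lambda-QE'Y=\dot Y-W\dot\Omega=\dot W\Omega .
\end{align}
Hence
\begin{equation}\label{Weq}
W(n+1)=\tilde L(n|0)W(n)+EW(n)M,\qquad \dot W=\tilde A(n|0)W+E'WM .
\end{equation}
Introduce the Darboux matrix $D=I-WRZ$ with $R=(\lambda-M)^{-1}$. Equations (\ref{Zeq}) and (\ref{Weq}) give
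\begin{gather}
D(n+1)L(n)=L(n)-Q(n+1)E-W(n+1)RZ(n)=\tilde L(n)D(n)\\
\dot D=-\tilde AWRZ+WRZA+E'Q-QE'=\tilde AD-DA ,
\end{gather}
while the first relation in (\ref{Om}) gives
\begin{equation}
\det D=\frac{\det[(\lambda-M)\Omega-ZY]}{\det[(\lambda-M)\Omega]}=\frac{\det(\lambda-\Lambda)}{\det(\lambda-M)} .
\end{equation}
Thus $\tilde L$, $\tilde A$ are gauge equivalent to $L$, $A$ and satisfy (\ref{zc}). Moreover $\det\tilde L=\det L$, since $\det D$ does not depend on $n$. Therefore the crop fields solve the prototype system and inherit both natural constraints.

We shall need one more identity. By (\ref{Om}) the time derivative of $\ln\det\Omega$ equals $Q_{22}$. By (\ref{Zeq}), (\ref{Weq}) and (\ref{cropFG}),
\[
\dot Q_{22}(n)=-\tilde G(n-1)[\tilde F(n)-F(n)]+[G(n-1)-\tilde G(n-1)]F(n)=\tilde w(n)-w(n).
\]
Consequently
\begin{equation}\label{wtau}
\tilde w(n)=w(n)+\frac{d^2}{d\tau^2}\ln\det\Omega(n).
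\end{equation}

\section{Crop solutions of arbitrary order generated from the vacuum seed}

Take the vacuum $F=(1,0)^{\mathrm T}$, $G=(-1,0)$, which corresponds to $q_\pm=s=0$. Let $\lambda_k=z_k+1/z_k$ and $\mu_j=\zeta_j+1/\zeta_j$ be nonzero. Equations (\ref{Yeq}) and (\ref{Zeq}) are solved by
\begin{equation}
Y_k=\lambda_k^n\,(x_k/z_k,\,-x_k,\,1)^{\mathrm T},\qquad Z_j=\mu_j^{-n}\,(y_j/\zeta_j,\,y_j,\,1),
\end{equation}
where
\begin{equation}\label{xy}
x_k=x_k^0\,(1+z_k^2)^{-n}\exp(z_k\tau),\qquad y_j=y_j^0\,(1+\zeta_j^2)^{n}\exp(-\zeta_j\tau)
\end{equation}
with arbitrary constants $x_k^0$, $y_j^0$. The factors $\lambda_k^n$ and $\mu_j^{-n}$ cancel in $Q$ and do not affect (\ref{wtau}), so we drop them. We also drop the tildes. Since $\lambda_k-\mu_j=(z_k-\zeta_j)[1-1/(z_k\zeta_j)]$, we have
\begin{equation}\label{Omega}
\Omega_{jk}=\frac1{\lambda_k-\mu_j}+\frac{y_jx_k}{\zeta_j-z_k},\qquad \Delta[x_k,y_j]\equiv\det\Omega .
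\end{equation}
Formulas (\ref{cropFG}) and the rule for the determinant of a rank-one perturbation yield
\begin{gather}
F_\parallel(n)=\frac{\Delta[x_k/z_k,\,\zeta_jy_j]}{\Delta[x_k,y_j]},\qquad
F_\perp(n)=\sum_{j,k}(\Omega^{-1})_{kj}\,y_j \label{FN}\\
G_\parallel(n-1)=-\frac{\Delta[z_kx_k,\,y_j/\zeta_j]}{\Delta[x_k,y_j]},\qquad
G_\perp(n-1)=\sum_{j,k}x_k\,(\Omega^{-1})_{kj}, \label{GN}
\end{gather}
with all right-hand sides taken at the site $n$.

If the data $(z_k,x_k^0)$ and $(\zeta_j,y_j^0)$ come in complex conjugate pairs, then conjugation merely permutes the indices $k$ and the indices $j$. In that case $Q$ is real, and (\ref{FN}), (\ref{GN}) give a solution of the ternary system.

\section{Two-frequency crop solution}

Let $\N=2$, $z_{1,2}=\pm\irm a$ and $\zeta_{1,2}=\pm\irm b$, where
\begin{equation}\label{range}
0<a<b,\qquad a\ne1,\qquad b\ne1,\qquad ab\ne1 .
\end{equation}
Then $\lambda_{1,2}=\pm\irm\alpha$ and $\mu_{1,2}=\pm\irm\beta$ with $\alpha=a-1/a$ and $\beta=b-1/b$. We denote
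\begin{equation}
\xi=a^2-1,\qquad \eta=b^2-1,\qquad \gamma=\frac{ab}{a^2b^2-1},\qquad \phi=a\tau+\phi_0,\qquad \chi=b\tau+\chi_0
\end{equation}
and write the functions (\ref{xy}) as
\begin{equation}\label{amp}
x_1=x_2^*=\irm\,x(n)\,\mathrm e^{\irm\phi},\qquad y_1=y_2^*=\irm\,y(n)\,\mathrm e^{-\irm\chi},\qquad
x(n)=x(0)(-\xi)^{-n},\qquad y(n)=y(0)(-\eta)^n
\end{equation}
with real nonzero $x(0)$, $y(0)$ and real phases. In terms of
\begin{equation}
r=r(n)=-x(n)y(n)/\gamma=r_0\,(\eta/\xi)^n
\end{equation}
the elements (\ref{Omega}) are
\begin{equation}
\Omega_{11}=\Omega_{22}^*=\frac{\irm\gamma}{b-a}\left[ab-1-r\,\mathrm e^{\irm(\phi-\chi)}\right],\qquad
\Omega_{12}=\Omega_{21}^*=\frac{\irm\gamma}{b+a}\left[ab+1+r\,\mathrm e^{-\irm(\phi+\chi)}\right].
\end{equation}
Therefore
\begin{equation}\label{Phi}
\Delta=|\Omega_{11}|^2-|\Omega_{12}|^2=\frac{4ab\gamma^2}{(b^2-a^2)^2}\,\Phi(n),\qquad \Phi(n)=r^2-rh+\xi\eta .
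\end{equation}
Here and below
\begin{gather}
h=h_-\cos(\chi-\phi)+h_+\cos(\chi+\phi),\qquad \bar h=h_-\cos(\chi-\phi)-h_+\cos(\chi+\phi)\\
h_-=\frac{(b+a)^2(ab-1)}{2ab},\qquad h_+=\frac{(b-a)^2(ab+1)}{2ab}>0,\qquad h_-+h_+=\xi+\eta . \label{hpm}
\end{gather}

The substitutions in the numerators of (\ref{FN}) and (\ref{GN}) replace $h$ by $\bar h$ and multiply $r$ by $b/a$ and $a/b$, respectively. The two double sums are equal to $2\,\mathrm{Re}[(\Omega_{11}-\Omega_{12})y_2]/\Delta$ and $2\,\mathrm{Re}[x_1(\Omega_{22}-\Omega_{12})]/\Delta$. As a result we come to the solution
\begin{align}
F_\parallel(n)&=\frac{(br/a)^2-(br/a)\bar h+\xi\eta}{\Phi(n)}, &
F_\perp(n)&=f\,(-\eta)^n\,\frac{\xi\cos\chi-r\cos\phi}{\Phi(n)} \label{F2}\\
G_\parallel(n-1)&=-\frac{(ar/b)^2-(ar/b)\bar h+\xi\eta}{\Phi(n)}, &
G_\perp(n-1)&=g\,(-\xi)^{-n}\,\frac{\eta\cos\phi-r\cos\chi}{\Phi(n)} . \label{G2}
\end{align}
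The constants $f=(b^2-a^2)y(0)/(a\gamma)$ and $g=(b^2-a^2)x(0)/(b\gamma)$ are restricted only by
\begin{equation}
fg=-4h_-h_+r_0 .
\end{equation}
By (\ref{wtau}) the density of potential energy is
\begin{equation}\label{w2}
w(n)-1=\frac{\Phi(n)\ddot\Phi(n)-\dot\Phi^2(n)}{\Phi^2(n)} .
\end{equation}
This quantity is not identically zero at any site, since $\Phi(n)$ is a nonconstant trigonometric polynomial in $\tau$.

Formulas (\ref{F2}), (\ref{G2}) have a limit as $ab\to1$ at fixed $f$ and $r_0$. In this limit $h_-=g=0$, so the polarization becomes fixed. The frequencies $1/b$ and $b$ remain in the numerator of $F_\perp$, while only their sum remains in $\Phi$. This is the modulated pulson of \cite{v2020}, whose parameter $\mu$ equals $\ln b$.

\section{Regularity criterion and the regular pulson solution}

We now find all parameters in the range (\ref{range}) for which the solution (\ref{F2}), (\ref{G2}) is a regular pulson. The analysis takes four steps.

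(1) \emph{Localization.} If $|\xi|=|\eta|$, then the nonzero quantity (\ref{w2}) is periodic in $n$ and the solution is not localized. Otherwise $r\to0$ at one end of the lattice, where
\begin{equation}\label{tails}
F_\perp(n)=f\eta^{-1}(-\eta)^n[\cos\chi+O(r)],\qquad G_\perp(n-1)=g\xi^{-1}(-\xi)^{-n}[\cos\phi+O(r)] .
\end{equation}
Since $fg\ne0$, both $|\eta|^n$ and $|\xi|^{-n}$ must vanish at that end. At $n\to+\infty$ this would require $b<\sqrt2<a$, which is excluded. Thus it is necessary that $|\xi|<1<\eta$, that is,
\begin{equation}\label{loc}
a<\sqrt2<b .
\end{equation}
Conversely, under (\ref{loc}) the solution tends exponentially and uniformly in time to the seed vacuum as $n\to-\infty$. As $n\to+\infty$ we have $F_\perp=O(|\xi|^n)$ and $G_\perp=O(\eta^{-n})$, and the limit is the vacuum with $F_\parallel=-1/G_\parallel=b^2/a^2$. The time derivatives decay as well, so that $P\to0$ by (\ref{Pform}). We assume (\ref{loc}) from now on.

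(2) \emph{The two central sites.} A shift of the lattice by one site multiplies $r_0$ by $\eta/\xi$. The replacement $(r_0,\phi_0,g)\to(-r_0,\phi_0+\pi,-g)$ leaves the solution unchanged. Hence we may take
\begin{equation}\label{theta}
r_0=\eta\,\mathrm e^{\theta},\qquad |\theta|\le\kappa/2,\qquad \kappa=\ln|\eta/\xi|>0 .
\end{equation}
Then $\Phi(n)=r(n)[V(n)-h]$, where
\begin{equation}
V(n)=r(n)+\frac{\xi\eta}{r(n)}=2\sqrt{|\xi\eta|}\times
\begin{cases}\cosh(\kappa n+\kappa/2+\theta)&\text{for }\xi>0\\ (-1)^n\sinh(\kappa n+\kappa/2+\theta)&\text{for }\xi<0 .\end{cases}
\end{equation}
In either case $V(0)=V(-1)=\xi+\eta$ at $\theta=0$. The monotonicity of the hyperbolic functions on the positive half-axis gives
\begin{gather}
V_*\equiv\min[V(0),V(-1)]=\eta\,\mathrm e^{-|\theta|}+\xi\,\mathrm e^{|\theta|},\qquad 0\le V_*\le\xi+\eta \label{Vstar}\\
|V(n)|>\xi+\eta\qquad\text{for } n\ne0,-1 . \label{Vother}
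\end{gather}

(3) \emph{The upper bound of $h$.} Put $H=\sup_\tau h$.

If $ab<1$, then $h_-<0$. At any instant when $\cos(\chi+\phi)=1$ we have $h\ge h_++h_-$, so that $H\ge\xi+\eta$ by (\ref{hpm}).

If $ab>1$, then $h_\pm>0$ and $|h|\le\xi+\eta$. The value $h=\xi+\eta$ is attained only at the two points $(\phi,\chi)=(0,0)$ and $(\pi,\pi)$ of the phase torus. For irrational $b/a$ the trajectory is dense in the torus, and $H=\xi+\eta$. For $b/a=\ell_2/\ell_1$ with coprime positive integers $\ell_1$, $\ell_2$ the trajectory is the whole closed curve
\begin{equation}
\ell_2\phi-\ell_1\chi\equiv\delta\pmod{2\pi},\qquad \delta=\ell_2\phi_0-\ell_1\chi_0 .
\end{equation}
In this case $H<\xi+\eta$ exactly when the curve misses both points, that is, when
\begin{equation}\label{phase}
\delta\not\equiv0\quad\text{and}\quad\delta\not\equiv(\ell_2-\ell_1)\pi\pmod{2\pi}.
\end{equation}

(4) \emph{Comparison of $H$ with $V_*$.} Suppose that $H<V_*$. By (\ref{Vstar}) and the previous step $ab>1$, the ratio $b/a$ is rational, and $|h|\le\xi+\eta$. Then (\ref{Vstar}) and (\ref{Vother}) show that $\Phi(n)$ has no zeros at any site. The functions $F$, $G$, $P$ are analytic in time and have the period $2\pi\ell_1/a$. The solution is a regular pulson.

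Suppose instead that $H\ge V_*$. The function $h$ has zero average and so takes negative values. Thus $V_*$ belongs to the closure of its range. Consequently, at one of the two central sites $\Phi$, viewed as a function on the torus, vanishes at some point of the closure of the trajectory. If $w$ were bounded at that site, then (\ref{w2}) would give $|\Phi\ddot\Phi-\dot\Phi^2|\le c\,\Phi^2$ on the trajectory with some constant $c$. By continuity the same inequality would hold on its closure, and hence on the trajectory passing through that point. There $\Phi$ is a nonconstant trigonometric polynomial with a zero of some finite order $m\geq1$. The two sides of the inequality vanish to the exact orders $2m-2$ and $2m$, which is impossible. Hence $w$ is unbounded.

We have proved the following criterion. \emph{The solution (\ref{F2}), (\ref{G2}) with frequencies in the range (\ref{range}) is a regular pulson if and only if $a<\sqrt2<b$ and, in the normalization (\ref{theta}),}
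\begin{equation}\label{crit}
\sup_\tau h<\eta\,\mathrm e^{-|\theta|}+\xi\,\mathrm e^{|\theta|} .
\end{equation}
\emph{The phases and the position can be chosen to meet this requirement if and only if}
\begin{equation}\label{main}
a<\sqrt2<b,\qquad ab>1,\qquad b/a\ \text{is rational}.
\end{equation}
\emph{In that case every $\delta$ obeying (\ref{phase}) is admissible, together with all sufficiently small $|\theta|$.}

Each rational ratio $b/a>1$ is realized on a whole interval of frequencies $a$, apart from the excluded value $a=1$. Far to the left of the centre, formulas (\ref{fields}) give $s\simeq F_\perp+G_\perp$ and $\mathrm{Im}\,q_-\simeq(F_\perp-G_\perp)/2$. The two tails (\ref{tails}) have different frequencies and cannot cancel. Hence all three fields $q_+$, $s$, $q_-$ oscillate.

The irrational case is also of interest. For $ab>1$, $\theta=0$ and almost all initial phases the trajectory never hits the two exceptional points. The solution is then finite at every instant, but its splashes have no common bound.

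For the next Section we need a quantitative form of regularity. For a regular pulson the ratio $\Phi/(1+r^2)$ is periodic in time, has no zeros, and tends uniformly to $\xi\eta$ and to $1$ at the two ends of the lattice. Further, $|x(n)|$ and $|y(n)|$ both increase with $n$ and their product is $|\gamma r|$, so that $(1+x^2)(1+y^2)/(1+r^2)$ is bounded. Therefore there is a constant $c>0$ such that
\begin{equation}\label{bound}
|\Delta(n)|\ge c\,[1+x^2(n)][1+y^2(n)]\qquad\text{for all } n \text{ and } \tau .
\end{equation}

As an example take $a=\sqrt5/3$, $b=\sqrt5$, $\phi=\sqrt5\,\tau/3$, $\chi=3\phi+\pi$, $\theta=0$ and $f=64/3$. Then $\xi=-4/9$, $\eta=4$, $h_\pm=16/9$, $g=-64/27$, and the solution reads
\begin{align}
F_\parallel(n)&=\frac{9^{2n+2}+24(-9)^n\sin\phi\sin3\phi-1}{\Psi(n)}, &
F_\perp(n)&=\frac{16}{3}(-4)^n\,\frac{\cos3\phi+(-9)^{n+1}\cos\phi}{\Psi(n)}\\
G_\parallel(n-1)&=-\frac{9^{2n}+\frac83(-9)^n\sin\phi\sin3\phi-1}{\Psi(n)}, &
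G_\perp(n-1)&=-\frac{16}{3}\Bigl(\frac94\Bigr)^{n}\frac{\cos\phi+(-9)^n\cos3\phi}{\Psi(n)}
\end{align}
with
\begin{equation}
\Psi(n)=9^{2n+1}+8(-9)^n\cos\phi\cos3\phi-1 .
\end{equation}
Since $-9/16\le\cos\phi\cos3\phi\le1$, we have $|\Psi(n)|\ge7/18$ at all sites and all instants.

\section{Regular multi-pulson complexes}

Take any $N$ regular pulsons of the previous Section. Label their parameters by $m=1,\dots,N$, and denote their amplitudes (\ref{amp}) and determinants by $x^{(m)}(n)$, $y^{(m)}(n)$ and $\Delta^{(m)}(n)$. We assume only that the $2N$ numbers $\alpha_m^2$, $\beta_m^2$ are pairwise distinct. Then the frequencies $a_m$, $b_m$ are distinct too, and the real constants
\begin{equation}
\sigma_m=\prod_{i<m}\frac{(a_m^2-a_i^2)(b_m^2-b_i^2)}{(a_m^2-b_i^2)(b_m^2-a_i^2)},\qquad
\sigma'_m=\prod_{i>m}\frac{(\alpha_m^2-\alpha_i^2)(\beta_m^2-\beta_i^2)}{(\alpha_m^2-\beta_i^2)(\beta_m^2-\alpha_i^2)}
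\end{equation}
are finite and nonzero. Choose integer centres $n_1<\dots<n_N$ with gaps at least $d$. We use the solution (\ref{FN}), (\ref{GN}) with $\N=2N$ and
\begin{gather}
z_{2m-1}=z_{2m}^*=\irm a_m,\qquad x_{2m-1}=x_{2m}^*=\irm\,\hat x_m\,\mathrm e^{\irm\phi_m},\qquad
\hat x_m=(\sigma'_m/\sigma_m)\,x^{(m)}(n-n_m) \label{data1}\\
\zeta_{2m-1}=\zeta_{2m}^*=\irm b_m,\qquad y_{2m-1}=y_{2m}^*=\irm\,\hat y_m\,\mathrm e^{-\irm\chi_m},\qquad
\hat y_m=y^{(m)}(n-n_m). \label{data2}
\end{gather}
This solution is real. We claim that \emph{for all sufficiently large $d$ the data (\ref{data1}), (\ref{data2}) generate a regular pulson, that is, a bounded and localized $N$-pulson complex.}

To prove the claim, write (\ref{Omega}) as $\Omega=\mathsf B+\mathsf y\mathsf C\mathsf x$. Here $\mathsf B_{jk}=1/(\lambda_k-\mu_j)$ and $\mathsf C_{jk}=1/(\zeta_j-z_k)$ are Cauchy matrices with distinct nodes, so that all their square submatrices are invertible, while $\mathsf x=\mathrm{diag}(x_k)$ and $\mathsf y=\mathrm{diag}(y_j)$.

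Fix a site $n$ and let $n_m$ be a centre nearest to it. Split the indices into the groups $<$, $m$, $>$ belonging to the pulsons with numbers $i<m$, $i=m$, $i>m$. All amplitudes grow geometrically with $n$. Hence the quantities $1/x_k$, $1/y_j$ of the first group and $x_k$, $y_j$ of the third group are $O(\varepsilon)$, where
\begin{equation}
\varepsilon=\max_i\,\max\bigl(|\xi_i|^{d/2},\,\eta_i^{-d/2}\bigr)\to0\qquad\text{as } d\to\infty .
\end{equation}
Here and below the implied constants do not depend on $n$, $\tau$ or the centres.

Divide the rows and columns of the first group by their $y_j$ and $x_k$. The determinant becomes a polynomial in the small quantities just listed and in the four variables of the middle group. It has constant coefficients and is of degree at most one in each variable. When the small quantities are set to zero, the matrix turns into
\begin{equation}\label{block}
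\begin{pmatrix}
\mathsf C_{<<}&\mathsf C_{<m}\mathsf x_m&0\\
\mathsf y_m\mathsf C_{m<}&\mathsf B_{mm}+\mathsf y_m\mathsf C_{mm}\mathsf x_m&\mathsf B_{m>}\\
0&\mathsf B_{>m}&\mathsf B_{>>}
\end{pmatrix}.
\end{equation}
The corner blocks can be eliminated one index at a time by means of the identity
\begin{equation}
\frac1{\zeta_j-z_k}-\frac{\zeta_i-z_i}{(\zeta_j-z_i)(\zeta_i-z_k)}
=\frac1{\zeta_j-z_k}\cdot\frac{\zeta_j-\zeta_i}{\zeta_j-z_i}\cdot\frac{z_k-z_i}{z_k-\zeta_i}
\end{equation}
and its counterpart for $\mathsf B$. Since the eliminated nodes come in opposite pairs, the accumulated factors are the same for all four elements of the middle block:
\begin{equation}
\mathsf C_{mm}-\mathsf C_{m<}\mathsf C_{<<}^{-1}\mathsf C_{<m}=\sigma_m\mathsf C_{mm},\qquad
\mathsf B_{mm}-\mathsf B_{m>}\mathsf B_{>>}^{-1}\mathsf B_{>m}=\sigma'_m\mathsf B_{mm}.
\end{equation}
Thus the other pulsons only rescale the parameter $r_0$ of the $m$th one, and this rescaling has been compensated in (\ref{data1}). The determinant of (\ref{block}) therefore equals $C_m\Delta^{(m)}(n-n_m)$ with $C_m=(\sigma'_m)^2\det\mathsf C_{<<}\det\mathsf B_{>>}\ne0$. Restoring the small quantities and using (\ref{bound}), we obtain
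\begin{equation}\label{factor}
\frac{\Delta(n)}{\prod_{i<m}(\hat x_i\hat y_i)^2}=C_m\Delta^{(m)}(n-n_m)+O(\varepsilon)\,(1+\hat x_m^2)(1+\hat y_m^2)
=C_m\Delta^{(m)}(n-n_m)\,[1+O(\varepsilon)] .
\end{equation}

For large $d$ the last bracket exceeds $1/2$ in modulus at all $n$ and $\tau$. At every site the elements of $Q$ are then ratios of trigonometric polynomials whose denominator is bounded away from zero. They are almost periodic, and by (\ref{cropFG}), (\ref{cropP}) so are $F$, $G$ and $P$.

As $n\to-\infty$, the matrix $\Omega$ tends to $\mathsf B$ and the matrices $Y$, $Z$ tend to constants. As $n\to+\infty$, the matrix $\mathsf y^{-1}\Omega\mathsf x^{-1}$ tends to $\mathsf C$ and the matrices $Y\mathsf x^{-1}$, $\mathsf y^{-1}Z$ tend to constants. In both limits $Q$ approaches a constant matrix exponentially and uniformly in time, so that the solution approaches a vacuum. By (\ref{FN}) the limiting values of $F_\parallel$ are $1$ and $\prod_mb_m^2/a_m^2$. They differ, so the solution is not a vacuum itself. This proves the claim.

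Differentiation in time multiplies each monomial in (\ref{factor}) by a bounded constant. Hence the error estimate also holds for the first two time derivatives, and (\ref{wtau}) gives
\begin{equation}
w(n)=w^{(m)}(n-n_m)+O(\varepsilon)
\end{equation}
uniformly in time, where $w^{(m)}$ refers to the $m$th pulson alone. Each constituent thus keeps its place and its profile for all time.

Finally, $w^{(m)}(0)$ is periodic and nonconstant, so it has a nonzero Fourier coefficient at a nonzero rational multiple of $a_m$. For small $\varepsilon$ the same is true of $w(n_m)$. If $a_1,\dots,a_N$ are chosen rationally independent, the complex has $N$ independent frequencies. For $N\ge2$ its pattern never repeats, as with the modulated pulson of \cite{v2020}, but it remains bounded.

\section{Conclusion}

We have shown that the infinite splashes of the known modulated pulson are not forced by the ternary system. They come from the fixed polarization retained by the earlier dressing scheme, which is incompatible with bounded, localized, almost periodic motion.

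The binary dressing releases the polarization and makes the two pulson frequencies independent. The singular pulson lies on the curve $ab=1$, which bounds the region (\ref{main}) of regular pulsons. Inside this region the denominator can vanish only when two of its harmonics peak simultaneously, provided the pulson is centred ($\theta=0$). For commensurate frequencies a suitable relative phase prevents this coincidence for all time. The resulting pulsons combine into exact bounded complexes with any number of constituents and of independent frequencies.

Some limits of these results should be stated. The criterion (\ref{crit}), (\ref{main}) is complete for the two-frequency family, but it is not a classification of all regular pulsons of the system. The regularity of complexes is proved for sufficiently large separations only. No stability is claimed, since by (\ref{lin}) the vacuum itself has growing transverse modes $\exp(\irm kn+\nu\tau)$ with $\nu^2=\exp(\irm k)-1$.

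\end{document}
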